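\documentclass[prl,reprint]{revtex4-1}
\usepackage{amsmath}

\begin{document}
\title{Evaporating a Rydberg chain into its exact ground state with minimal atom loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that evaporation can bring an arbitrarily long one--dimensional crystal to its exact motional ground state, and we determine how many atoms this costs. We describe a harmonic chain by a master equation for its many--body levels, with statistical decay rates. A linear ramp of the trap depth then leaves a predetermined number of atoms and no phonon, with a probability tending to one. Its duration $t$ need only be polynomial in the atom number $N$. The number of lost atoms is asymptotically $S_I/\ln(\Omega t/N)$, where $S_I$ is the initial entropy and $\Omega$ the phonon bandwidth. Hence the lost fraction vanishes for long chains, and one atom suffices for the slowest ramps. We prove that no schedule for the trap depth does better at leading order, even with feedback on the expulsion times. The previous theory ended with a finite excitation energy per atom and a finite lost fraction.
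\end{abstract}

\maketitle

A row of repelling particles is the simplest self--assembled crystal, and also the most fragile. At nonzero temperature, the variance of the distance between two particles grows linearly with the number of sites between them \cite{mermin}. In the ground state it grows only logarithmically. Long ordered chains therefore require a cooling method whose final temperature decreases with the length of the chain.

Circular Rydberg atoms combine strong repulsion with long lifetimes. They have been trapped with light \cite{cortinas}, held in tweezers \cite{ravon,holzl}, and shielded from radiative decay \cite{pultinevicius}. Nguyen \textit{et al.}\ proposed to cool a chain of them by squeezing it between two optical plugs, so that atoms escape one by one \cite{nguyen}. Brune and Papoular gave the quantum theory of this scheme \cite{brune}. They treated the chain as harmonic and ergodic, and truncated its Boltzmann distribution at a threshold energy. Starting from $1000$ atoms, they obtained $764$ atoms with an energy $h\times1.9\,$kHz per atom above the zero--point value. This state is ordered, but it still holds at least seventy phonons on average. They left open both the continuation of the evaporation to lower energies and the time it takes. We know of no later improvement on their result.

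Other routes to the ground state use different resources. Spilling and culling start from a sample whose lowest orbitals are already filled, or from a condensate \cite{serwane,dudarev}. Engineered dissipation applies to interacting systems, but it needs auxiliary particles or tailored jump operators \cite{tian,yu,cazeaux}.

This Letter establishes that a hot chain reaches its exact ground state when the trap depth is lowered at constant speed, and that this ramp loses asymptotically as few atoms as possible. We keep the harmonic spectrum of Ref.~\cite{brune} and express ergodicity through the statistical rates of nuclear and molecular physics \cite{weisskopf,marcus}. Master equations for evaporating many--body states have been used before \cite{shakirov,kolovsky}. It is also known that an evaporating cluster removes, per atom, an entropy logarithmic in the observation time \cite{klots}, and that finite times limit entropy currents \cite{pendry} and cooling \cite{masanes}. Our contribution is to follow the process down to the last phonon of a gapless crystal, and to prove matching upper and lower bounds on its cost.

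We consider $n\le N$ atoms of mass $m$ in a trap of fixed length $L$, with the repulsion $C_6/r^6$ between nearest neighbors. We treat the chain as uniform, with fixed ends and spacing $l_n=L/(n+1)$. Its phonon frequencies are
\begin{equation}
\label{eq:spectrum}
\omega_k^{(n)}=\Omega_n\sin\frac{\pi k}{2(n+1)},\qquad
\Omega_n=2\sqrt{\frac{42\,C_6}{m\,l_n^8}},
\end{equation}
for $1\le k\le n$. We write $l$, $\Omega$, $\omega_1$ for the values at $n=N$, and we set $k_{\mathrm B}=1$. The crystal regime is $K=2\pi\hbar/(m\Omega l^2)\ll1$; we only need $K<1/2$. The initial state is thermal at the temperature $T_I$, with excitation energy $U_I$ and entropy $S_I$. The limit $N\to\infty$ is taken at fixed $l$ and $T_I$. The long chain of Ref.~\cite{brune} has $l=5.5\,\mu$m, $T_I/h=65\,$kHz, $\Omega/2\pi=8.4\,$kHz, $K=2.9\times10^{-3}$ and $S_I/N=3.7$.

At one end, the confining potential is cut off by a flat plateau of adjustable height $V\ge0$. Unlike a thin barrier, a plateau cannot be crossed by tunneling. We assume that $V$ does not affect the frequencies \eqref{eq:spectrum}. Let $\mu_n$ be the difference between the ground--state energies of $n$ and $n-1$ atoms, and let $\Delta=V-\mu_n$. A level $\alpha$ with excitation energy $\epsilon$ can expel an atom and become a level $\alpha'$ of the shorter chain, with excitation energy $\epsilon'$, only if
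\begin{equation}
\label{eq:open}
\epsilon'<\epsilon-\Delta .
\end{equation}

This threshold differs from that of Ref.~\cite{brune}, which is proportional to $N$. There, an atom escapes when its \emph{time--averaged} squared displacement is large enough. A rare fluctuation reaches the same displacement with an energy independent of $N$ (Supplemental Material, Sec.~V). In a slow ramp, such fluctuations have time to occur, and they make the ground state accessible.

\textit{Decay rates.}
The level populations obey a master equation with rates $\gamma_{\alpha\alpha'}(V)$, which vanish unless Eq.~\eqref{eq:open} holds. We divide the spectrum of the $n$--atom chain into shells $[jd,(j+1)d)$ of width $d=\hbar\omega_1^{(n)}$, and call $g_\alpha$ the number of levels in the shell of $\alpha$. Statistical theory gives $\gamma_{\alpha\alpha'}=\mathcal T_{\alpha\alpha'}\,d/(hg_\alpha)$, where $\mathcal T_{\alpha\alpha'}\le1$ is a transmission probability \cite{weisskopf,marcus}. We use only two inequalities.

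The first expresses $\mathcal T\le1$. For every shell and every $\alpha'$,
\begin{equation}
\label{eq:upper}
\sum_{\alpha\in\text{shell}}\gamma_{\alpha\alpha'}\le\frac dh .
\end{equation}
The second states that no level is hidden from the outlet. For some constants $\kappa>0$ and $p\ge0$, the total rate $\Gamma_\alpha=\sum_{\alpha'}\gamma_{\alpha\alpha'}$ obeys
\begin{equation}
\label{eq:lower}
\Gamma_\alpha\ge\kappa\,\min\Big(1,\frac{\theta}{\hbar\Omega}\Big)^{p}\,
\frac dh\,\frac{W_{n-1}(\epsilon-\Delta-a)}{g_\alpha}.
\end{equation}
Here $W_{n-1}(y)$ is the number of levels of the shorter chain with excitation energy at most $y$. The energy $\theta$ is the larger of $d$ and the temperature at which the $n$--atom chain has mean energy $\epsilon$. The offset $a=\hbar\omega_1/8$ allows the transmission to vanish at threshold.

For $\kappa=1$, $p=0$ and no offset, the right--hand side of Eq.~\eqref{eq:lower} is the usual statistical rate. The exponent $p$ allows for any power--law slowing down at low temperature, as occurs for tunneling out of a correlated one--dimensional liquid \cite{kane} and for phonon thermalization \cite{lin}. We make no assumption on how the decay is shared among the open channels, nor on the chain remaining thermal.

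\textit{A single expulsion.}
The mechanism is clearest for a very slow ramp. Suppose that $\epsilon\le E$, and lower $\Delta$ from $E$ to $-2a$ at the speed $v$. As long as $\Delta>\epsilon-2a$, Eq.~\eqref{eq:open} imposes $\epsilon'<2a$, which is below the first phonon. The only open channel is then the ground state.

During the time $a/v$ that $\Delta$ spends between $\epsilon-a$ and $\epsilon-2a$, Eq.~\eqref{eq:lower} bounds the rate below by some $\Gamma_{\min}(E)>0$. Thus the chain ends in the ground state of $N-1$ atoms with probability at least $1-e^{-\Gamma_{\min}a/v}$. This state is stable because $\mu_N-\mu_{N-1}>2a$ (Sec.~I).

In the quasi--static limit, the initial state of Ref.~\cite{brune} therefore yields $999$ atoms and no phonon. The entropy is carried away by the \emph{time} at which the atom leaves. Threshold photoionization selects the state of a molecular ion in a similar way \cite{tong}. The drawback is that $1/\Gamma_{\min}$ is exponentially large in the entropy.

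\textit{Evaporation.}
Faster ramps share the entropy among many atoms. For a ramp of duration $t$, define
\begin{equation}
\Lambda=\ln(\Omega t/N).
\end{equation}
Our main result is the following.

\emph{(A) Assume Eq.~\eqref{eq:lower}, and fix $\eta>0$. For all sufficiently large $N$ and all $t$ such that $\Omega t\ge N^{2+p}(\ln N)^3$, set}
\begin{equation}
\label{eq:M}
M=\big\lceil(1+\eta)\,S_I/\Lambda\big\rceil .
\end{equation}
\emph{Lower $V$ linearly, in the time $t$, from $V_I=\mu_N+2\Lambda T_I$ to $V_F=(\mu_{N-M+1}+\mu_{N-M})/2$. Then, with probability at least $1-2N^{-1/3}$, the trap finally holds exactly $N-M$ atoms in their ground state.}

The ramp is fixed in advance and involves no measurement. It works because the process regulates itself. Between expulsions, $\Delta$ decreases and the rate grows. Each expulsion raises $\Delta$ again, by $\mu_n-\mu_{n-1}$. As a result, $\Delta$ stays close to $\Lambda$ times the current temperature, and each atom removes an entropy close to $\Lambda$.

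This picture is not sufficient at the end of the ramp. There the spectrum is discrete, its gap is of order $1/N$, and a single late expulsion would create new phonons. The proof covers this stage too. It rests on a bound for the decay rate that holds for every level, including the ground state (Sec.~II), and on an inequality that is preserved from one expulsion to the next (Sec.~III).

For $\Omega t=N^{1+x}$ with $x>1+p$, the lost fraction is about $(S_I/N)/(x\ln N)$, which tends to zero. For $\Lambda\ge(1+\eta)S_I$, Eq.~\eqref{eq:M} gives $M=1$. The scale $N^2/\Omega$ is natural, since a statistical description requires sound to cross the chain between two expulsions.

\textit{Optimality for long chains.}
Consider now any schedule $V\ge0$ of duration $t$. It need not be monotonic, and it may depend on the times of all earlier expulsions. Let $P_0$ be the probability of ending in a ground state after losing at most $M$ atoms.

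\emph{(B) Assume Eq.~\eqref{eq:upper}. There is a constant $C$ such that, for large $N$, $\Omega t\ge N$ and $1\le M\le N/2$,}
\begin{equation}
\label{eq:converse}
P_0\le N^{-1/3}+e^{-S_I+CN^{2/3}}\Big(\frac{CN\,\Omega t}{M^2}\Big)^{M}.
\end{equation}
\emph{In particular, $P_0\to0$ if $N,\Lambda\to\infty$ and $M\le(1-\eta)S_I/\Lambda$.}

The proof is in Sec.~IV. Together, (A) and (B) locate a sharp transition. Throughout the range of durations in (A), the minimal loss is
\begin{equation}
\label{eq:law}
M_{\min}=\Big\lceil\frac{[1+o(1)]\,S_I}{\ln(\Omega t/N)}\Big\rceil .
\end{equation}
The success probability tends to one above this value and to zero below it. The law is universal: it contains neither $\kappa$ nor $p$, and it depends on the initial temperature only through the entropy.

The prepared state of $n$ atoms has displacements $u_i$ obeying (Sec.~V)
\begin{equation}
\label{eq:order}
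\langle(u_i-u_j)^2\rangle\le\frac{4\hbar}{m\Omega_n}(1+\ln n).
\end{equation}
The prefactor is close to $2Kl^2/\pi$. With the parameters above, the bound is below $0.03\,l^2$ even for a million atoms. At the final temperature and spacing of Ref.~\cite{brune}, the same correlator would exceed the squared spacing for $n\gtrsim4\times10^4$.

To summarize, statistical evaporation leaves no residual energy and requires no finite sacrifice of atoms. A linear ramp of polynomial duration reaches the ground state, at a cost that is optimal at leading order. The proofs carry over to other nearest--neighbor power laws $1/r^\nu$, such as the repulsion between polar molecules. One replaces the exponent $4$ in Eq.~\eqref{eq:soft} by $1+\nu/2$.

These results are theorems about the master equation. Equations \eqref{eq:upper} and \eqref{eq:lower} are its hypotheses, and we have not derived them from the anharmonic Hamiltonian. The second is stronger than the ergodicity assumed in Ref.~\cite{brune}, because it sets a timescale. We have also neglected heating and atomic decay. For $N=1000$, the time $N^2/\Omega$ is already $20\,$s, whereas the expected lifetime is about a minute per atom \cite{nguyen}. For Rydberg chains of this length, (A) is therefore a statement of principle.

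\textit{Outlook.}
Several questions remain.
\textit{(i)} The constants $\kappa$ and $p$ should be calculated for a given outlet. For an abrupt one, tunneling theory suggests a large exponent, $p\sim1/K$ \cite{kane}, which would favor smooth outlets.
\textit{(ii)} We have not tracked the constants in our estimates. They matter for chains of a few tens of atoms, the natural candidates for an experiment.
\textit{(iii)} The proof of (A) uses the harmonic spectrum mainly through the level counting of Sec.~II. A similar estimate for a liquid or a planar crystal would be the main step towards extending it.

\clearpage
\centerline{\Large\textbf{Supplemental material}}
\setcounter{equation}{0}
\setcounter{secnumdepth}{1}
\renewcommand{\theequation}{S\arabic{equation}}
\medskip

The five sections below treat: I.~the spectrum and its thermodynamics; II.~the decay rate of an arbitrary level; III.~the proof of (A); IV.~the proof of (B); V.~spatial order and the escape threshold. Throughout, $N$ is large and $N/2\le n\le N$. The positive constants $c$ and $C$ may change from line to line. They depend on $m$, $C_6$, $l$, $T_I$, $\kappa$ and $p$, but not on $N$, $n$ or $t$.

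\section{The phonon spectrum}

\emph{Frequencies} ---
The sine is increasing and concave on $[0,\pi/2]$, and $\Omega_n\propto(n+1)^4$. Hence
\begin{equation}
\label{eq:linear}
\frac2\pi\,k\,\omega_1^{(n)}\le\omega_k^{(n)}\le k\,\omega_1^{(n)},
\qquad
\frac{c\,\Omega}N\le\omega_1^{(n)}\le\frac{C\,\Omega}N,
\end{equation}
and
\begin{equation}
\label{eq:soft}
\omega_k^{(n-1)}\le\omega_k^{(n)},\quad
\omega_k^{(n)}\ge\lambda_n\omega_k^{(N)},\quad
\lambda_n=\Big(\frac{n+1}{N+1}\Big)^4 .
\end{equation}

\emph{Chemical potential} ---
The ground--state energy is
\[
\frac{C_6(n+1)^7}{L^6}+\frac{\hbar\Omega_n}4\Big[\cot\frac{\pi}{4(n+1)}-1\Big].
\]
For large $n$, both terms are convex, with second differences of order $\hbar\Omega/N$. Thus $\mu_n$ increases with $n$, and $\mu_N\le C\hbar\Omega$. If $n/N\to1$, the second difference of the first term is $[1+o(1)]\hbar\omega_1/K$. For such $n$,
\begin{equation}
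\label{eq:charging}
8a\le\mu_n-\mu_{n-1}\le C\hbar\Omega/N .
\end{equation}

\emph{Thermodynamic functions} ---
Let $Z_n(T)=\prod_k(1-e^{-\hbar\omega_k^{(n)}/T})^{-1}$. Let $U_n(T)$ be the mean excitation energy and $T_n(\epsilon)$ its inverse function. The entropy
\begin{equation}
S_n(\epsilon)=\inf_T\,[\epsilon/T+\ln Z_n(T)]
\end{equation}
is increasing and concave, with $S_n(0)=0$ and $S_n'=1/T_n$. We drop the index when $n=N$. Both $S_I$ and $U_I/\hbar\Omega$ lie between $cN$ and $CN$.

Set $q=T/\hbar\omega_1^{(n)}$. Using Eq.~\eqref{eq:linear} and bounding the sums over modes by integrals, we find at the temperature $T$
\begin{equation}
\label{eq:Sbound}
\ln Z_n\le\pi^3q/12,\qquad S_n\le\pi^3q/6 .
\end{equation}
In particular, $S(2a)\le1/4+\pi^3/12<3$.

The mode energy $\hbar\omega/(e^{\hbar\omega/T}-1)$ decreases with $\omega$ and is homogeneous of degree one in $(\omega,T)$. Equation \eqref{eq:soft} then gives $U_n(T)\le U(T/\lambda_n)$, so that
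\begin{equation}
\label{eq:Tcomp}
T_n(\epsilon)\ge\lambda_nT(\epsilon).
\end{equation}
The mode energy also exceeds $T-\hbar\omega/2$. Hence $T_n(\epsilon)\le C\hbar\Omega$ for $\epsilon\le2U_I$.

Finally, the energy variance of each mode is at most $T^2$. By Chebyshev's inequality, the initial energy $\epsilon_0$ satisfies
\begin{equation}
\label{eq:typical}
|\epsilon_0-U_I|\le N^{2/3}T_I
\end{equation}
with probability at least $1-N^{-1/3}$.

\section{The decay rate}

We prove the following bound. If $0\le y\le\epsilon\le2U_I$ and $\Delta\le\epsilon-y-a$, then every level of energy $\epsilon$ obeys
\begin{equation}
\label{eq:rate}
\Gamma_\alpha\ge c\,\Omega\Big(\frac\theta{\hbar\Omega}\Big)^{1+p}
\exp\Big[-\frac{S(\epsilon)-S(y)}{\lambda_n}\Big].
\end{equation}

\emph{Counting levels} ---
Delete any one mode from the $n$--atom chain. Denote by $\tilde W$, $\tilde Z$ and $\tilde U$ the counting function, partition function and mean energy of the remaining modes. Take $d\le T\le C\hbar\Omega$, and let $q=T/d\ge1$.

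In the Gibbs state, the energy $\mathcal E$ is a sum of independent terms. With $x_k=\hbar\omega_k^{(n)}/T$, term $k$ has the variance $T^2(x_k/2)^2/\sinh^2(x_k/2)$. Its third absolute central moment is at most
\[
48\,T^3x_k^3\,e^{-x_k}(1-e^{-x_k})^{-3}\le CT^3e^{-x_k/2}.
\]
By Eq.~\eqref{eq:linear}, the third moments sum to at most $CqT^3$, and the total variance $w^2$ is at most $CqT^2$. The modes with $k\le\min(n,2q)$ have $x_k\le2$, and at least $cq$ of them remain. Hence $w^2\ge cqT^2$.

We now use the Berry--Esseen theorem \cite{feller}. For independent summands, it states that the distribution function of the sum differs from the Gaussian one with the same mean and variance by at most $6w^{-3}$ times the sum of the third absolute central moments. Here this error is at most $B/\sqrt q$, for a constant $B$.

Any energy window of width $T$ therefore has probability at most $C/\sqrt q$. We insert this in the identity
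\[
\tilde W(x)=\tilde Z\,\big\langle e^{\mathcal E/T}\,\mathbf 1_{\mathcal E\le x}\big\rangle
\]
and sum the geometric series over the windows below $x$. For all $x$, this gives
\begin{equation}
\label{eq:Wup}
\tilde W(x)\le C\tilde Z\,e^{x/T}/\sqrt q .
\end{equation}

Conversely, let $|x-\tilde U|\le T$. The Gaussian weight of the window $(x-AT,x]$ is at least $cA/\sqrt q$ as soon as $w\ge(A+1)T$, with $c$ independent of $A$. Fix $A$ such that $cA\ge2B+1$. The true probability of this window is then at least $1/\sqrt q$ for all $q$ above some constant $q_0\ge1$. Keeping only this window, we obtain
\begin{equation}
\label{eq:Wlow}
\tilde W(x)\ge c\tilde Z\,e^{x/T}/\sqrt q\qquad(q\ge q_0).
\end{equation}

\emph{The initial shell} ---
From now on, $q=\theta/d$. Delete the lowest mode, whose energy is $d$. Each configuration of the other modes contributes at most one level to the shell of $\alpha$, and only if its energy is below $\epsilon+d$. Thus $g_\alpha\le\tilde W(\epsilon+d)$.

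Apply Eq.~\eqref{eq:Wup} at $T=\theta$, where $\tilde Z=Z_n(1-e^{-1/q})\le Z_n/q$. If $\theta=T_n(\epsilon)$, then $\epsilon/\theta+\ln Z_n(\theta)$ equals $S_n(\epsilon)$. Otherwise $\theta=d>T_n(\epsilon)$, and this quantity is at most $\pi^3/6$ by Eq.~\eqref{eq:Sbound}. In both cases,
\begin{equation}
\label{eq:g}
g_\alpha\le C\,e^{S_n(\epsilon)}\,q^{-3/2}.
\end{equation}

\emph{The open channels} ---
Delete the highest mode instead. The first inequality in Eq.~\eqref{eq:soft} gives $W_{n-1}\ge\tilde W$. At $T=T_n(y)\le\theta$, we have $|y-\tilde U|\le T$. We also have $\tilde Z\ge cZ_n$, because $T\le C\hbar\Omega$.

If $T\ge q_0d$, we use Eq.~\eqref{eq:Wlow}. If not, $S_n(y)\le C$ by Eq.~\eqref{eq:Sbound}, and we use $W_{n-1}(y)\ge1$. Either way,
\begin{equation}
\label{eq:Wd}
W_{n-1}(y)\ge c\,e^{S_n(y)}\,q^{-1/2}.
\end{equation}

We insert Eqs.~\eqref{eq:g} and \eqref{eq:Wd} in Eq.~\eqref{eq:lower}, and use $qd=\theta\le C\hbar\Omega$. Equation \eqref{eq:Tcomp} gives $S_n(\epsilon)-S_n(y)\le[S(\epsilon)-S(y)]/\lambda_n$. This proves Eq.~\eqref{eq:rate}.

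\section{The linear ramp}

We prove (A). Since $\Lambda\ge\ln N$, we have $M/N\to0$ and $\lambda\equiv\lambda_{N-M}\to1$, uniformly in $t$. By Eq.~\eqref{eq:charging}, $V_I-V_F\le C\hbar\Omega\Lambda$. The time $\tau$ in which $V$ decreases by $a$ therefore satisfies
\begin{equation}
\label{eq:tau}
\Omega\tau\ge c\,e^\Lambda/\Lambda .
\end{equation}

\emph{The target of one expulsion} ---
Define $\epsilon_*$ by $S(\epsilon_*)=N/\Lambda^2$ if $\Lambda^2\le N$, and set $\epsilon_*=0$ otherwise. For $\epsilon>\epsilon_*$, we have $\theta\ge c\hbar\Omega/\Lambda^2$. In the first case, this follows from Eqs.~\eqref{eq:Sbound} and \eqref{eq:Tcomp}. In the second, it follows from $\theta\ge d$.

Let $\sigma_1=\lambda[\Lambda-(2p+5)\ln\Lambda]$, which is $[1-o(1)]\Lambda$. Set $\sigma(\epsilon)=\sigma_1$ for $\epsilon>\epsilon_*$, and $\sigma(\epsilon)=4$ for $\epsilon\le\epsilon_*$. Define $y(\epsilon)$ and $D(\epsilon)$ by
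\begin{equation}
S(y)=\max[S(\epsilon)-\sigma(\epsilon),0],\qquad D=\epsilon-y .
\end{equation}

The function $D$ is nonnegative and nondecreasing. Indeed, where $\sigma$ is constant, $D'$ equals either $1$ or $1-T(y)/T(\epsilon)\ge0$, and $D$ can only jump upwards at $\epsilon_*$. Concavity of $S$ also gives $D(\epsilon)\le\Lambda T(\epsilon)$.

\emph{Waiting times} ---
We call a \emph{stage} the interval leading up to an expulsion. We call the chain \emph{ready} when $\Delta\le D(\epsilon)-a$. A ready chain stays ready until its stage ends, and it obeys Eq.~\eqref{eq:rate} with $y=y(\epsilon)$.

Consider one of the first $M$ stages, with $\epsilon\le2U_I$. For $\epsilon>\epsilon_*$, Eqs.~\eqref{eq:rate} and \eqref{eq:tau} give
\[
\Gamma_\alpha\tau\ge c\,\frac{e^\Lambda}\Lambda\,\Lambda^{-2-2p}\,e^{-\sigma_1/\lambda}=c\Lambda^2 .
\]
For $\epsilon\le\epsilon_*$, we use $\theta\ge c\hbar\Omega/N$ and the hypothesis $e^\Lambda\ge N^{1+p}(\ln N)^3$:
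\[
\Gamma_\alpha\tau\ge c\,\frac{e^\Lambda}\Lambda\,N^{-1-p}\ge c(\ln N)^2 .
\]
Both bounds exceed $2\ln N$. Hence, whatever its past, a ready chain survives for a time $\tau$ with probability at most $N^{-2}$. We call such a survival a \emph{failure}.

\emph{The preserved inequality} ---
Assume Eq.~\eqref{eq:typical}. Then $T(\epsilon_0)\le2T_I$, and $S(\epsilon_0)\le S_I+N^{2/3}$ by concavity. We claim that, as long as no failure occurs, each of the first $M$ stages has $\epsilon\le\epsilon_0$ and starts with
\begin{equation}
\label{eq:start}
\Delta>D(\epsilon)-a .
\end{equation}
This holds for the first stage, since $\Delta=2\Lambda T_I\ge D(\epsilon_0)$.

Suppose that it holds for some stage. Without a failure,
\begin{equation}
\label{eq:invariant}
\Delta>D(\epsilon)-2a
\end{equation}
throughout that stage. By Eq.~\eqref{eq:open}, the expulsion leaves $\epsilon'<y(\epsilon)+2a$. There are two cases.

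If $y(\epsilon)=0$, then $\epsilon'<2a<\hbar\omega_1^{(n-1)}$, so that $\epsilon'=0$. In particular, a chain in its ground state remains in its ground state.

If $y(\epsilon)>0$, we use that $S$ is concave with $S(0)=0$, hence subadditive:
\begin{equation}
\label{eq:drop}
S(\epsilon')\le S(y)+S(2a)\le S(\epsilon)-[\sigma(\epsilon)-3].
\end{equation}

In both cases $\epsilon'\le\epsilon$, and so $D(\epsilon')\le D(\epsilon)$. The expulsion raises $\Delta$ by at least $8a$, by Eq.~\eqref{eq:charging}. With Eq.~\eqref{eq:invariant}, this yields Eq.~\eqref{eq:start} for the next stage and proves the claim.

Thus the waiting--time bound applies to each of the $M$ stages. The probability that Eq.~\eqref{eq:typical} is violated or that a failure occurs is at most $N^{-1/3}+MN^{-2}\le2N^{-1/3}$. We exclude these events from now on.

\emph{The final state} ---
By Eq.~\eqref{eq:drop}, at most $\lfloor S(\epsilon_0)/(\sigma_1-3)\rfloor+1$ expulsions start from energies above $\epsilon_*$. Moreover, $S(\epsilon_0)/(\sigma_1-3)=[1+o(1)]S_I/\Lambda$ at most.

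If $\Lambda^2>N$, no other expulsion starts from an excited level, and this count does not exceed $M$. If $\Lambda^2\le N$, at most $N/\Lambda^2+1$ further expulsions start from $0<\epsilon\le\epsilon_*$. In this case $S_I/\Lambda\ge c\sqrt N$, so the total is again at most $[1+o(1)]S_I/\Lambda\le M$. Hence the chain is in its ground state after $M$ expulsions.

These $M$ expulsions all take place before the time $t$. Otherwise the ramp would end with $\Delta\le V_F-\mu_{N-M+1}\le-4a$, contradicting Eq.~\eqref{eq:invariant}. After them, $\epsilon=0$ and $\Delta\ge V_F-\mu_{N-M}>0$, so that no channel is open. This proves (A).

The proof used the initial state only through the upper bound in Eq.~\eqref{eq:typical}. It therefore applies to any population of levels obeying that bound.

\section{The minimal atom loss}

We prove (B). Set $b=M/U_I\le C/\hbar\Omega$, and fix a level $\alpha'$ of energy $\epsilon'$. Since $V\ge0$ and $\mu_n\le\mu_N$, only levels with $\epsilon_\alpha>\epsilon'-\mu_N$ can decay into it. Summing Eq.~\eqref{eq:upper} over their shells gives
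\begin{align}
\sum_\alpha\gamma_{\alpha\alpha'}e^{-b\epsilon_\alpha}
&\le\frac dh\,\frac{e^{-b(\epsilon'-\mu_N-d)}}{1-e^{-bd}}\nonumber\\
&\le\frac{e^{b(\mu_N+2d)}}{hb}\,e^{-b\epsilon'}
\le G\,e^{-b\epsilon'}.
\label{eq:transfer}
\end{align}
Here $G=C\Omega N/M$ with $C\ge1$, independently of $V$ and $n$.

The initial populations are $\exp[-S_I-(\epsilon_\alpha-U_I)/T_I]$. On the levels obeying Eq.~\eqref{eq:typical}, they are bounded by $\mathcal A\,e^{-b\epsilon_\alpha}$, where
\[
\ln\mathcal A=-S_I+M+CN^{2/3}.
\]
The remaining levels contribute at most $N^{-1/3}$ to $P_0$.

Consider a trajectory with $r$ expulsions at the times $t_1<\dots<t_r$. Its probability density is the initial population, times $r$ rates, times survival probabilities which are at most one. Once the times are fixed, so are the values of $V$, even with feedback.

We may therefore sum over the successive levels, starting with the initial one, and apply Eq.~\eqref{eq:transfer} $r$ times. The density for ending at $\epsilon'=0$ is at most $\mathcal A\,G^r$. Integrating over the ordered times yields
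\[
P_0\le N^{-1/3}+\mathcal A\sum_{r=0}^M\frac{(Gt)^r}{r!}.
\]
Since $Gt\ge M$, the sum is at most $(eGt/M)^M$. This proves Eq.~\eqref{eq:converse}.

The logarithm of the last term in Eq.~\eqref{eq:converse} is
\[
-S_I+M\Lambda+2M\ln(N/M)+O(M+N^{2/3}).
\]
If $\Lambda\to\infty$ and $M\le(1-\eta)S_I/\Lambda$, then $M/N\to0$, and this expression is at most $-\eta S_I+o(N)$. For $M=0$, we have directly $P_0\le1/Z(T_I)\le e^{-cN}$. This proves (B).

\section{Spatial order and the escape threshold}

\emph{Correlators} ---
Mode $k$ has the amplitude $R_{ik}=\sqrt{2/(n+1)}\,\sin[\pi ki/(n+1)]$ on atom $i$. In the ground state,
\[
\langle(u_i-u_j)^2\rangle=\sum_k\frac{\hbar\,(R_{ik}-R_{jk})^2}{2m\omega_k^{(n)}} .
\]
Using $(R_{ik}-R_{jk})^2\le8/(n+1)$ and $\omega_k^{(n)}\ge\Omega_nk/(n+1)$, we obtain Eq.~\eqref{eq:order}.

At the temperature $T$, each mode has a variance at least equal to its classical value. For two atoms half a chain apart, the correlator is then at least $nT/(m\Omega_n^2)$ to leading order, that is, $nTl_n^8/(168\,C_6)$.

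The final state of Ref.~\cite{brune} has the spacing $4.4\,\mu$m. There $C_6/l_n^6=h\times413\,$kHz and $\Omega_n/2\pi=20.4\,$kHz. Its temperature is at least its excitation energy per atom, $h\times1.9\,$kHz, which gives the length $4\times10^4$ quoted in the main text. Its mean phonon number is at least $764\times1.9/20.4>70$.

\emph{Threshold} ---
In Ref.~\cite{brune}, the first atom escapes upon reaching a displacement $u_M$, and the classical threshold is taken to be $m\omega_1^2u_M^2/(2R_{11}^2)$. For the uniform chain, this is approximately $Nm\Omega^2u_M^2/16$.

However, minimizing the harmonic energy at fixed $u_1=u_M$ gives only $m\Omega^2u_M^2(N+1)/(8N)$. The minimizer deforms the first bond and spreads the opposite strain over all the others. Configurations far below the extensive threshold can therefore expel an atom, provided that many modes come into phase. Equation \eqref{eq:lower} describes how often this happens.

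\begin{thebibliography}{99}
\bibitem{mermin} N.~D. Mermin, Phys. Rev. \textbf{176}, 250 (1968).
\bibitem{cortinas} R.~G. Corti\~nas \textit{et al.}, Phys. Rev. Lett. \textbf{124}, 123201 (2020).
\bibitem{ravon} B.~Ravon \textit{et al.}, Phys. Rev. Lett. \textbf{131}, 093401 (2023).
\bibitem{holzl} C.~H\"olzl \textit{et al.}, Phys. Rev. X \textbf{14}, 021024 (2024).
\bibitem{pultinevicius} E.~Pultinevicius \textit{et al.}, arXiv:2510.27471.
\bibitem{nguyen} T.~L. Nguyen \textit{et al.}, Phys. Rev. X \textbf{8}, 011032 (2018).
\bibitem{brune} M.~Brune and D.~J. Papoular, \textit{Evaporative cooling to a Rydberg crystal close to its ground state}, arXiv:1909.02367.
\bibitem{serwane} F.~Serwane \textit{et al.}, Science \textbf{332}, 336 (2011).
\bibitem{dudarev} A.~M. Dudarev, M.~G. Raizen, and Q.~Niu, Phys. Rev. Lett. \textbf{98}, 063001 (2007).
\bibitem{tian} M.~Tian, Z.~Bi, T.~Iadecola, and B.~Gadway, arXiv:2604.18542.
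\bibitem{yu} X.-H. Yu, Z.~Chen, and L.~Lin, arXiv:2609.40328.
\bibitem{cazeaux} P.~Cazeaux, M.~Junge, and D.~Liu, arXiv:2610.03860.
\bibitem{weisskopf} V.~Weisskopf, Phys. Rev. \textbf{52}, 295 (1937).
\bibitem{marcus} R.~A. Marcus, J. Chem. Phys. \textbf{20}, 359 (1952).
\bibitem{shakirov} A.~M. Shakirov, Y.~E. Shchadilova, and A.~N. Rubtsov, arXiv:1503.07818.
\bibitem{kolovsky} A.~R. Kolovsky and D.~L. Shepelyansky, arXiv:1902.06929.
\bibitem{klots} C.~E. Klots, Z. Phys. D \textbf{5}, 83 (1987).
\bibitem{pendry} J.~B. Pendry, J. Phys. A \textbf{16}, 2161 (1983).
\bibitem{masanes} L.~Masanes and J.~Oppenheim, Nat. Commun. \textbf{8}, 14538 (2017).
\bibitem{kane} C.~L. Kane and M.~P.~A. Fisher, Phys. Rev. B \textbf{46}, 15233 (1992).
\bibitem{lin} J.~Lin, K.~A. Matveev, and M.~Pustilnik, Phys. Rev. Lett. \textbf{110}, 016401 (2013).
\bibitem{tong} X.~Tong, A.~H. Winney, and S.~Willitsch, Phys. Rev. Lett. \textbf{105}, 143001 (2010).
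\bibitem{feller} W.~Feller, \textit{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. (Wiley, 1971), Sec.~XVI.5.
\end{thebibliography}

\end{document}
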